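\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}}
\def\sU{{\mathsf U}}
\def\cE{\mathbb{E}}
\def\Q{{\mathcal Q}}
\def\K{{\mathcal K}}
\def\KL{\mathrm{KL}}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}
\title{The Reliability Function of Output Constrained Lossy Source Coding with Limited Common Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless source is encoded at a fixed rate, using common randomness of limited rate, and the reconstruction must be exactly memoryless with a prescribed distribution. Saldi, Linder, and Y\"uksel found the least expected distortion in this problem. We find the least distortion that can be guaranteed outside an event of probability $e^{-nE}$, for all positive coding rates, all common randomness rates, and all $E>0$. The answer is a single-letter formula that reduces to theirs as $E\to0$. It holds on arbitrary standard Borel alphabets if the distortion between independent source and output letters has all exponential moments, and it can fail if only some of these moments are finite. For finite alphabets it also covers almost sure distortion constraints. The binary symmetric and quadratic Gaussian cases are solved explicitly. We further determine the strong converse exponent with no moment assumption, and we prove the expected distortion theorem without uniform integrability. The main step in the converse is to show that a family of sequential couplings depends analytically on a Lagrange multiplier, uniformly in the block length.
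\end{abstract}

\section{Introduction}

In this paper we determine how reliably a memoryless source can be compressed when the reconstruction must be memoryless with a given distribution. The system is that of Saldi, Linder, and Y\"uksel \cite{SLY}. An encoder observes $X^n\sim\mu^n$ and sends a message at rate $R$. Both terminals see common randomness of rate $R_c$ and may also randomize privately. The decoder must produce $Y^n\sim\psi^n$. In distortion-rate form, \cite[Theorem 1]{SLY} says that the least expected distortion is asymptotically
\begin{equation}\label{D0}
D_0(R,R_c)=\inf\bigl\{\cE\rho(X,Y):\ X\sim\mu,\ Y\sim\psi,\ X-U-Y,\ I(X;U)\le R,\ I(Y;U)\le R+R_c\bigr\}.
\end{equation}
It is proved there for powers of a metric on a finite set, and for squared error on the real line with finite second moments.

This result has become a basic coding theorem of rate-distortion-perception theory; see \cite{CK26} for an overview. Wagner \cite{Wag} extended it to general alphabets for $\mu=\psi$, assuming that $\rho$ is uniformly integrable over all couplings of the marginals. Xie \emph{et al.} \cite{Xie} treat $\mu\ne\psi$ under the same assumption, and both papers solve the scalar Gaussian case. Later work covers limited private randomness \cite{HWG}, Wasserstein perception constraints \cite{Qu}, and vector Gaussian sources \cite{Wang}. These results concern expected distortion. They do not say how fast the probability of excess distortion can vanish.

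To our knowledge, that question has been answered only when one of the two constraints is absent. Without the output constraint, the exponent is due to Marton \cite{Mar}, and the strong converse exponent is given in \cite{CK}. Without the rate constraint, the problem is Strassen's optimal transport problem, whose exponents were found by Yu \cite{YuS}, extending work with Tan \cite{YT19}.

Our main result gives the exponent when both constraints are present, over the whole range of rates. A new source of error appears. The source and the output are conditionally independent given the message and the common randomness, and an exact output distribution may force both to remain random. They can then be atypically far apart even when each is typical. For example, for the binary symmetric source an almost sure distortion guarantee is in general strictly more expensive than an average one, unlike in classical rate distortion theory.

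Several tools come from earlier work. The code construction follows Cuff \cite{Cuf} and \cite{SLY} in first building a joint distribution and then correcting its marginals. Worst-case couplings of conditional types appear in the work of Yu and Tan on exact common information \cite{YT20}; see also \cite{Yu26}. Sequential couplings were used for single-letterization in \cite{YuBL,YAC}. We also use the fact that randomly ordered coordinates can be predicted in blocks \cite{RT,AGR}. The new ingredient is an analytic continuation argument that makes sequential couplings yield a sharp tail bound.

Section~\ref{main} states the main result. Sections~\ref{special} and~\ref{examples} give special cases and examples. Section~\ref{variations} treats the strong converse exponent and expected distortion. Section~\ref{proof} proves the main result, and the Appendix contains the remaining proofs.

\subsection{Notation and Assumptions}

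All alphabets are standard Borel spaces, and $\rho:\sX\times\sY\to[0,\infty)$ is measurable. We put $\rho_n(x^n,y^n)=\frac1n\sum_i\rho(x_i,y_i)$. For finite alphabets we delete letters of probability zero and write $\bar\rho=\max\rho$. Logarithms are natural, $\KL$ is relative entropy, and $\|P-Q\|=\sup_A|P(A)-Q(A)|$. The set of couplings of $p$ and $q$ is $\Pi(p,q)$, and $I(v)=\KL(v\|p\times q)$ for $v\in\Pi(p,q)$. We use the standard estimates for type classes \cite{CK}. Throughout, $R>0$ and $R_c\ge0$ are finite. (If $R=0$, the source and output are independent.)

\section{Problem Statement and Main Result}\label{main}

Let $M=\lceil e^{nR}\rceil$ and $N=\lceil e^{nR_c}\rceil$. An $(n,R,R_c)$ \emph{code} is a joint distribution of $(K,X^n,J,Y^n)$ with the following properties: $K$ is uniform on $\{1,\dots,N\}$ and independent of $X^n\sim\mu^n$; the message $J$ takes at most $M$ values; $X^n-(J,K)-Y^n$; and $Y^n\sim\psi^n$. The encoder is $P_{J|X^n,K}$ and the decoder is $P_{Y^n|J,K}$. We write $W=(J,K)$.

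\begin{definition}
For $0<E\le\infty$, let $D_n(R,R_c,E)$ be the infimum of all $D$ for which some $(n,R,R_c)$ code satisfies
\[
\Pr\{\rho_n(X^n,Y^n)>D\}\le e^{-nE}.
\]
Let $\varepsilon_n(D)$ be the infimum of this probability over all $(n,R,R_c)$ codes.
\end{definition}

For a joint distribution $Q$ of $(U,X,Y)$ and $s\ge0$, define
\begin{align*}
\ell(Q)&=\max\bigl\{\KL(Q_X\|\mu)+[I(X;U)-R]^+,\ \KL(Q_Y\|\psi)+[I(Y;U)-R-R_c]^+\bigr\},\\
\Delta_s(Q)&=\sup\bigl\{\cE_V\rho(X,Y):\ V_{UX}=Q_{UX},\ V_{UY}=Q_{UY},\ I_V(X;Y|U)\le s\bigr\}.
\end{align*}
Both depend only on $Q_{UX}$ and $Q_{UY}$. The symbol $\nu$ will denote a distribution on either of the two alphabets, which we regard as disjoint. Put
\begin{align*}
t(\nu)&=\KL(\nu\|\mu), & \Q(\nu)&=\{Q:Q_X=\nu,\ \ell(Q)\le t(\nu)\} && \text{if $\nu$ is on }\sX,\\
t(\nu)&=\KL(\nu\|\psi), & \Q(\nu)&=\{Q:Q_Y=\nu,\ \ell(Q)\le t(\nu)\} && \text{if $\nu$ is on }\sY.
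\end{align*}
The set $\Q(\nu)$ contains $\nu\times\psi$ or $\mu\times\nu$ with $U$ constant, so it is nonempty. Finally, let
\begin{equation}\label{Dstar}
D^*(R,R_c,E)=\sup_{\nu:\,t(\nu)\le E}\ \ \inf_{Q\in\Q(\nu)}\ \Delta_{E-t(\nu)}(Q).
\end{equation}

\begin{theorem}\label{thm1}
Assume that
\begin{equation}\label{moment}
\int e^{\theta\rho}\,d(\mu\times\psi)<\infty\quad\text{for every }\theta>0.
\end{equation}
Then for all $R>0$, $R_c\ge0$, and $0<E<\infty$,
\[
\lim_{n\to\infty}D_n(R,R_c,E)=D^*(R,R_c,E).
\]
The function $D^*$ is continuous and nondecreasing in $E\in[0,\infty)$. For finite alphabets the limit also holds at $E=\infty$, and one may take $|\sU|\le|\sX|+|\sY|+1$ in \eqref{Dstar}.
\end{theorem}

Condition \eqref{moment} holds for every bounded measurable $\rho$. By inverting the monotone function $D^*$, we obtain the reliability function:
\[
\lim_{n\to\infty}-\frac1n\log\varepsilon_n(D)=\sup\{E:D^*(R,R_c,E)<D\}
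\]
for every $D>D^*(R,R_c,0)$, except possibly for the countably many values that $D^*$ takes on an interval of exponents.

\subsection{Interpretation}

A source type $\nu$ has probability about $e^{-nt(\nu)}$. The code must map all this mass somewhere, without overloading any output sequence and within its rate budget. This is the condition $\ell(Q)\le t(\nu)$. Every output type must also be produced with its full probability, which is why $\nu$ ranges over both alphabets. Given a codeword, the source and output have joint type $V$ with probability about $e^{-nI_V(X;Y|U)}$. The code must therefore tolerate every $V$ with $t(\nu)+I_V(X;Y|U)\le E$.

\section{Special Cases}\label{special}

\subsection{Zero Exponent}
At $E=0$ only $\nu=\mu$ and $\nu=\psi$ occur, and $\Delta_0(Q)$ is the distortion under the Markov chain $X-U-Y$. Hence $D^*(R,R_c,0)=D_0(R,R_c)$. By continuity, every distortion level above \eqref{D0} can be guaranteed with exponentially small failure probability.

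\subsection{Almost Sure Distortion}
For finite alphabets, the least distortion that can be guaranteed with probability one tends to
\[
D^*(R,R_c,\infty)=\sup_\nu\ \inf_{Q\in\Q(\nu)}\ \sum_uQ_U(u)\max_{v\in\Pi(Q_{X|u},Q_{Y|u})}\cE_v\rho .
\]

\subsection{Large Coding Rate}
If the alphabets are finite and $R\ge\log(|\sX||\sY|)$, then $U=(X,Y)$ is optimal. The infimum in \eqref{Dstar} becomes the least transport cost between $\nu$ and a distribution $\omega$ on the other alphabet with $t(\omega)\le t(\nu)$. This is the inverse form of the exponent in \cite{YuS}.

\section{Examples}\label{examples}

\subsection{Doubly Symmetric Binary Source}

Let $\mu=\psi$ be uniform on $\{0,1\}$, and let $\rho$ be Hamming distortion. With $h$ the binary entropy function, define $a,b\in[0,1/2)$ by
\[
h(a)=[\log2-R]^+,\qquad h(b)=[\log2-R-R_c]^+.
\]

\begin{proposition}\label{binary}
For $0\le E\le\infty$,
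\[
D^*(R,R_c,E)=\max\{\Pr(A\ne B):\ A\sim\mathrm{Bernoulli}(a),\ B\sim\mathrm{Bernoulli}(b),\ I(A;B)\le E\}.
\]
\end{proposition}

The proof is in Appendix~C. As $E$ increases, the distortion grows from $a+b-2ab$ to $a+b$. Between these levels the reliability function is
\[
h(a)+h(b)-H(c,\,a-c,\,b-c,\,1-a-b+c),\qquad c=(a+b-D)/2,
\]
and above $a+b$ it is infinite. The value at $E=0$ agrees with the inner bound in \cite[Section IV-A]{SLY}.

\subsection{Gaussian Source}

Let $\mu$ and $\psi$ be centered Gaussians with standard deviations $\sigma_X,\sigma_Y>0$, and let $\rho(x,y)=(x-y)^2$. Here \eqref{moment} fails, but spherical geometry gives the answer. Put $\phi(r)=(r^2-1)/2-\log r$. For $x,y>0$ with $t=\max\{\phi(x),\phi(y)\}\le E$, let
\begin{gather*}
u=e^{-2(R+t-\phi(x))},\qquad v=e^{-2(R+R_c+t-\phi(y))},\qquad c(u,v,s)=\sqrt{(1-u)(1-v)}-\sqrt{uv(1-e^{-2s})},\\
\Lambda(x,y)=\sigma_X^2x^2+\sigma_Y^2y^2-2\sigma_X\sigma_Y\,xy\,c(u,v,E-t).
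\end{gather*}

\begin{proposition}\label{gauss}
For $0<E<\infty$,
\[
\lim_{n\to\infty}D_n(R,R_c,E)=\max\Bigl\{\max_{x:\phi(x)\le E}\ \min_{y:\phi(y)\le\phi(x)}\Lambda(x,y),\ \max_{y:\phi(y)\le E}\ \min_{x:\phi(x)\le\phi(y)}\Lambda(x,y)\Bigr\}.
\]
\end{proposition}

The proof is in Appendix~D. As $E\to0$, this reduces to the formula of \cite{Wag,Xie}.

\subsection{Some Exponential Moments Do Not Suffice}\label{counter}

Theorem~\ref{thm1} is false if ``every $\theta$'' in \eqref{moment} is replaced by ``some $\theta$.'' Let $\sX=\sY$ be the set of nonempty binary strings, and let $|x|$ denote length. Put
\[
w(x)=|x|\log2,\qquad \mu(x)=\psi(x)=e^{-2w(x)},\qquad \rho(x,y)=w(x)1\{x\ne y\}.
\]
The integral in \eqref{moment} is finite for $\theta<1$. Take $E=2R$.

Let $k$ be the largest integer with $2^{-k}\ge4e^{-nE}$. The event $|X_1|=k$ has probability $2^{-k}$. Given this event, $X_1$ is uniform on $2^k$ values, so any code has $Y_1=X_1$ with conditional probability at most $M2^{-k}\to0$. Thus $\rho_n\ge(k\log2)/n$ with probability greater than $e^{-nE}$, and $\liminf_nD_n\ge2R$.

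On the other hand, let $L=(2R+\log\int e^{0.9w}d\mu)/0.9$. If $t(\nu)\le E$, the Donsker--Varadhan inequality gives $\cE_\nu w\le L$, and hence $H(\nu)\le2L$. With probability $R/(2L)$ let $U=X=Y\sim\nu$. Otherwise let $U$ be an erasure symbol and draw $X,Y$ independently from $\nu$. This $Q$ lies in $\Q(\nu)$, and $\Delta_s(Q)\le L-R/2$ for all $s$. Therefore $D^*\le L-R/2<2R$ when $R$ is large.

\section{Two Variations}\label{variations}

\subsection{Strong Converse Exponent}

\begin{theorem}\label{thm2}
Let $\mu$, $\psi$, and $\rho$ be arbitrary. For every $D$ greater than the essential infimum of $\rho$ under $\mu\times\psi$,
\[
\lim_{n\to\infty}-\frac1n\log\bigl(1-\varepsilon_n(D)\bigr)=E_{\rm sc}(D):=\inf\bigl\{\ell(V)+I_V(X;Y|U):\ \cE_V\rho\le D\bigr\}.
\]
\end{theorem}

For finite alphabets, Pinsker's inequality and Lemma~\ref{basic} below show that $E_{\rm sc}(D)>0$ whenever $D<D_0(R,R_c)$.

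\subsection{Expected Distortion}

\begin{theorem}\label{thm3}
If $\int\rho\,d(\mu\times\psi)<\infty$, then the infimum of $\cE\rho_n(X^n,Y^n)$ over $(n,R,R_c)$ codes converges to $D_0(R,R_c)$.
\end{theorem}

This covers both settings of \cite[Theorem 1]{SLY}, and its hypothesis is strictly weaker than the uniform integrability in \cite{Wag,Xie}. For example, take the Itakura--Saito distortion $\rho(x,y)=x/y-\log(x/y)-1$, and let $\log X$ and $\log Y$ have density $\frac34e^{-3|z|/2}$. The independent coupling has finite distortion, but the coupling $Y=1/X$ does not.

Some hypothesis is needed. For Cauchy $\mu=\psi$ and squared error, $U=\lfloor X\rfloor$ makes \eqref{D0} finite at large $R$. Yet every code has infinite expected distortion, since conditional independence given a finite-valued $W$ would otherwise force $\cE X_1^2<\infty$.

Theorems~\ref{thm2} and~\ref{thm3} are proved in Appendix~B.

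\section{Proof of Theorem~\ref{thm1}}\label{proof}

The alphabets are finite until Section~\ref{general}.

\subsection{Cardinality Bound and Continuity}

Put
\[
d(\nu,s)=\inf_{Q\in\Q(\nu)}\Delta_s(Q),\qquad T_\theta(p,q)=\max_{v\in\Pi(p,q)}\{\theta\,\cE_v\rho-I(v)\}.
\]
The following lemma is proved in Appendix~A.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $\Delta_s(Q)=\inf_{\theta>0}\theta^{-1}\{s+\cE\,T_\theta(Q_{X|U},Q_{Y|U})\}$.
\item[(b)] For finite $\sU$,
$|\Delta_s(Q)-\Delta_{s'}(Q')|\le4\bar\rho\bigl(\|Q_{UX}-Q'_{UX}\|+\|Q_{UY}-Q'_{UY}\|+\sqrt{|s-s'|}\bigr)$.
\item[(c)] Requiring $|\sU|\le|\sX|+|\sY|+1$ does not change $d(\nu,s)$.
\item[(d)] Suppose that the marginal of $Q$ on the alphabet of $\nu$ is within $\epsilon$ of $\nu$, and that $\ell(Q)\le t(\nu)+\epsilon$. Then $d(\nu,s)\le\Delta_s(Q)+o(1)$ as $\epsilon\to0$. The error is uniform in $Q$, $\nu$, $s$, and $R\ge R_0$, for any $R_0>0$.
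\item[(e)] $D^*$ is continuous in $(R,E)\in(0,\infty)\times[0,\infty)$, nondecreasing in $E$, and constant for large $E$.
\end{enumerate}
\end{lemma}

\subsection{Achievability for Finite Alphabets}\label{ach}

A total variation correction of the marginals could destroy the exponent. We use instead a correction that changes few letters \emph{with probability one}. Its proof uses the passage from a Poincar\'e inequality to isoperimetry \cite{GM}.

\begin{lemma}\label{repair}
Let $\pi$ be a distribution on a finite set, and suppose $L^{-1}\pi^n\le P\le L\pi^n$. Then $P$ and $\pi^n$ have a coupling with Hamming distance at most $r=\lceil\sqrt n\rceil\lceil2\log_2L\rceil$ almost surely.
\end{lemma}

\begin{proof}
Let $A^k$ be the Hamming $k$-neighborhood of a set $A$. Put $k=\lceil\sqrt n\rceil$, $z=\pi^n(A)$, $z'=\pi^n(A^k)$, and $f=\min\{\mathrm{dist}(\cdot,A),k\}$. Changing one letter lowers $f$ by at most one, and can do so only at points of $A^k\setminus A$. The Efron--Stein inequality gives
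\[
k^2z(1-z')\le\mathrm{Var}(f)\le n(z'-z).
\]
Hence $z'(1-z)\ge2z(1-z')$: taking a $k$-neighborhood at least doubles the odds of a set. The odds of $A$ under $P$ are at most $L^2$ times its odds under $\pi^n$. So $P(A)\le\pi^n(A^r)$ for all $A$, which is Strassen's criterion \cite{Str} for the required coupling.
\end{proof}

Fix $0<R'<R''<R$ and $\eta>0$. Put $E'=E+\eta$, $D'=D^*(R',R_c,E')+2\eta$, and $M'=\lceil e^{nR''}\rceil$. In this subsection $\ell$ and $\Q$ refer to the rate $R'$.

Consider an $n$-type $\nu$ on either alphabet, and let $t=t(\nu)$. Choose $Q\in\Q(\nu)$ with $|\sU|\le|\sX|+|\sY|+1$ such that $\Delta_{E'-t}(Q)\le D'-\eta$ if $t\le E'$. Round $Q_{UX}$ and $Q_{UY}$ to $n$-types with a common $U$-marginal, keeping the marginal $\nu$. Each entry changes by $O(1/n)$. So for large $n$, uniformly in $\nu$,
\begin{equation}\label{round}
\ell(Q)\le t+O\Bigl(\frac{\log n}n\Bigr),\qquad \Delta_{E'-t}(Q)\le D'\ \text{ if }t\le E'.
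\end{equation}

Draw codewords $u(j,k)$, $j\le M'$, $k\le N$, independently and uniformly from the type class $\mathcal T_U$ of $Q_U$. Let $A_{jk}\subset\sX^n$ and $B_{jk}\subset\sY^n$ be the corresponding conditional type classes. Their sizes $|A|$ and $|B|$ do not depend on $(j,k)$. Define the measure
\[
\Gamma^\nu(j,k,x^n,y^n)=\frac{e^{-nt}}{M'N}\,\frac{1\{x^n\in A_{jk}\}}{|A|}\,\frac{1\{y^n\in B_{jk}\}}{|B|}.
\]

For $x^n$ in the type class $\mathcal T_X$ of $Q_X$ and fixed $k$, the number of $j$ with $x^n\in A_{jk}$ is binomial with mean $M'|A|/|\mathcal T_X|$. For $y^n\in\mathcal T_Y$, the number of $(j,k)$ with $y^n\in B_{jk}$ is binomial with mean $M'N|B|/|\mathcal T_Y|$. There are $e^{O(n)}$ such counts. On the alphabet of $\nu$, the means are exponentially large, by \eqref{round} and $R''>R'$. By Chernoff's bound, there is a codebook for which every count is at most twice its mean plus $n^2$, and every count on the alphabet of $\nu$ is at least half its mean. Then
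\[
N\Gamma^\nu(k,x^n)\le e^{-nt}\Bigl(\frac2{|\mathcal T_X|}+\frac{n^2}{M'|A|}\Bigr)\le n^{O(1)}e^{n(\ell(Q)-t)}\mu^n(x^n)\le n^{O(1)}\mu^n(x^n),
\]
and likewise $\Gamma^\nu(y^n)\le n^{O(1)}\psi^n(y^n)$. On the type class of $\nu$ we also have $N\Gamma^\nu(k,x^n)\ge\mu^n(x^n)/2$ or $\Gamma^\nu(y^n)\ge\psi^n(y^n)/2$, according to the alphabet of $\nu$.

Given $(j,k)$, the triple $(u(j,k),X^n,Y^n)$ has joint type $V$ with probability at most $n^{O(1)}e^{-nI_V(X;Y|U)}$. If $t\le E'$ and $\cE_V\rho>D'$, then $I_V(X;Y|U)>E'-t$ by \eqref{round}. If $t>E'$, the total mass of $\Gamma^\nu$ is below $e^{-nE'}$. In both cases
\[
\Gamma^\nu\{\rho_n>D'\}\le n^{O(1)}e^{-nE'},
\]
and the left side is zero if $E=\infty$.

Let $\Gamma$ be the normalized sum of the $\Gamma^\nu$ over all types on both alphabets, with message $(\nu,j)$. There are at most $M$ messages for large $n$, and the normalizing constant lies in $[1,n^{O(1)}]$. Under $\Gamma$, the variable $K$ is uniform and $X^n-W-Y^n$. Moreover, each $\Gamma_{X^n|K=k}$ is within a factor $n^{O(1)}$ of $\mu^n$, and $\Gamma_{Y^n}$ is within such a factor of $\psi^n$.

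The encoder uses Lemma~\ref{repair} to turn the source into $\tilde X^n\sim\Gamma_{X^n|K}$, and then draws the message from $\Gamma$ given $(\tilde X^n,K)$. The decoder draws $\tilde Y^n$ from $\Gamma$ given $W$, and uses Lemma~\ref{repair} to turn it into $Y^n\sim\psi^n$. These corrections change $\rho_n$ by $O(n^{-1/2}\log n)$ almost surely. Hence $\limsup_nD_n(R,R_c,E)\le D'$. Letting $R'\uparrow R$ and $\eta\downarrow0$ and using Lemma~\ref{basic} proves achievability.

\subsection{Converse}\label{conv}

We reduce the converse to the following statement about two independent random sequences.

\begin{proposition}\label{rect}
For $n$ in an infinite set, let $\alpha_n$ and $\beta_n$ be distributions on $\sX^n$ and $\sY^n$. Suppose that each is supported on one type class, with types converging to $\nu_1$ and $\nu_2$, and that
\[
\KL(\alpha_n\|\mu^n)\le nr_1+o(n),\qquad \KL(\beta_n\|\psi^n)\le nr_2+o(n),\qquad (\alpha_n\times\beta_n)\{\rho_n>D\}\le e^{-ns'}.
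\]
If $s\ge0$ and $0<3\epsilon<s'-s$, there is a $Q$ with finite $\sU$ such that
\begin{gather*}
\|Q_X-\nu_1\|\le\epsilon,\qquad \|Q_Y-\nu_2\|\le\epsilon,\qquad \Delta_s(Q)\le D+2(1+\bar\rho)\epsilon,\\
\cE\,\KL(Q_{X|U}\|\mu)\le r_1+\epsilon,\qquad \cE\,\KL(Q_{Y|U}\|\psi)\le r_2+\epsilon.
\end{gather*}
\end{proposition}

Assume this for the moment. It suffices to treat $E<\infty$, since $D_n$ is nondecreasing in $E$ and $D^*$ is eventually constant. Suppose that for infinitely many $n$ a code $P$ satisfies $P\{\rho_n>D\}\le e^{-nE}$. Fix $\nu$ and $s$ with $t+s<E$, where $t=t(\nu)$, and take $n$-types converging to $\nu$.

There are polynomially many types. So we can pair each of these types with a type on the other alphabet such that the product $S$ of the two type classes has probability $\sigma\ge e^{-nt-o(n)}$. Along a subsequence the two types converge, and both limits have divergence at most $t$.

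Let $\tilde P=P(\cdot\,|S)$. Given $W=w$, this is a product $\alpha_w\times\beta_w$, and
\[
\tilde P(w)\alpha_w\le\frac{\mu^n}{N\sigma},\qquad \tilde P(w)\beta_w\le\frac{\psi^n}{\sigma}.
\]
The values $w$ with $\tilde P(w)\ge1/(2MN)$ have total probability at least $1/2$. One of them therefore satisfies
\begin{equation}\label{cell}
\alpha_w\le\frac{2M}\sigma\mu^n,\qquad \beta_w\le\frac{2MN}\sigma\psi^n,\qquad (\alpha_w\times\beta_w)\{\rho_n>D\}\le\frac{2e^{-nE}}\sigma .
\end{equation}

Apply Proposition~\ref{rect} with $r_1=R+t$, $r_2=R+R_c+t$, and $s<s'<E-t$. Since $\cE\,\KL(Q_{X|U}\|\mu)=\KL(Q_X\|\mu)+I(X;U)$, and similarly for $Y$, the resulting $Q$ has $\ell(Q)\le t+o(1)$ as $\epsilon\to0$. Lemma~\ref{basic}(d) gives $d(\nu,s)\le D$. Thus $D^*(R,R_c,E')\le D$ for all $E'<E$, and continuity completes the converse.

\subsection{Proof of Proposition~\ref{rect}}

We couple $\alpha_n$ and $\beta_n$ letter by letter, using the maximizers in $T_\theta$. We need a multiplier $\theta$ at which the coupling spends about $s$ units of relative entropy per letter. The amount spent is random, and the coupling of early letters affects the conditional laws of later ones. So this amount might jump over $s$ as $\theta$ varies. We exclude such a jump by adapting the coupling only a bounded number of times and proving analyticity in $\theta$.

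\emph{Step 1: Prediction in blocks.}
Order the coordinates and split them into at most $m$ consecutive blocks of length at most $\lceil n/m\rceil$. Under $\alpha_n$, let $p_i$ be the law of $X_i$ given all earlier letters, and let $\hat p_i$ be its law given the earlier blocks. Define $q_i$ and $\hat q_i$ from $\beta_n$ in the same way.

Let $e(k)$ be the average conditional entropy of one letter of $X^n$ given $k$ other letters. It is nonincreasing in $k$ and lies in $[0,\log|\sX|]$. Over a uniformly random order, $\cE\,\KL(p_i\|\hat p_i)$ averages to $e(k)-e(i-1)$, where $k$ is the number of letters in earlier blocks. Telescoping over blocks, and doing the same for $Y^n$, we find one order for which
\[
\sum_i\cE\bigl[\KL(p_i\|\hat p_i)+\KL(q_i\|\hat q_i)\bigr]\le\lceil n/m\rceil\log(|\sX||\sY|).
\]

Fix a small $\gamma>0$, and fix finite $\gamma$-nets of the two probability simplices consisting of strictly positive distributions. Let the \emph{labels} $a_i$ and $b_i$ be net points nearest to $\hat p_i$ and $\hat q_i$. By Pinsker's inequality we can fix $m$, independent of $n$, so that for large $n$
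\begin{equation}\label{predict}
\frac1n\sum_i\cE\|p_i-a_i\|\le2\gamma,\qquad \frac1n\sum_i\cE\|q_i-b_i\|\le2\gamma.
\end{equation}

Order each alphabet, and let $\tau_p$ be the quantile function of $p$. From independent uniform variables $\xi_i\in[0,1]$, generate $X_i=\tau_{p_i}(\xi_i)$ recursively, and put $\hat X_i=\tau_{a_i}(\xi_i)$. Then $X^n\sim\alpha_n$, and $a_i$ depends only on the $\xi_j$ in earlier blocks. Given the past, $X_i\ne\hat X_i$ with probability at most $|\sX|\,\|p_i-a_i\|$. Let $A_n$ be the set of $\xi=(\xi_1,\dots,\xi_n)$ for which
\begin{equation}\label{good}
\#\{i:X_i\ne\hat X_i\}\le\epsilon n,\qquad \Bigl\|\frac1n\sum_ia_i-\nu_1\Bigr\|\le\epsilon,\qquad \frac1n\sum_i\KL(a_i\|\mu)\le r_1+\epsilon.
\end{equation}

By the martingale law of large numbers, $\frac1n\sum_ip_i\to\nu_1$ in probability. So the first two conditions fail with probability $O(\gamma/\epsilon)+o(1)$. By the chain rule, \eqref{predict}, and uniform continuity of $\KL(\cdot\|\mu)$, the left side of the third condition has mean at most $r_1+\epsilon/2$ for small $\gamma$ and large $n$. By Markov's inequality, that condition holds with probability at least $\epsilon/(2r_1+2\epsilon)$. Define $\zeta_i,Y_i,\hat Y_i$, and $B_n$ analogously from $\beta_n$. We fix $\gamma$ so small that the Lebesgue measures of $A_n$ and $B_n$ are bounded away from zero.

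\emph{Step 2: A family of couplings.}
For labels $a,b$ and real $\theta$, let $v_\theta^{ab}$ be the maximizer in $T_\theta(a,b)$. It is unique and strictly positive, because entropy is strictly concave and has infinite slope at the boundary. The objective has negative definite Hessian on the relative interior of $\Pi(a,b)$. So the analytic implicit function theorem shows that $v_\theta^{ab}$, and hence $I(v_\theta^{ab})$, is real analytic in $\theta$. Also $v_0^{ab}=a\times b$.

Put $\Theta=2(s+1)/\epsilon$ and
\[
\kappa_\theta^{ab}(z,z')=\frac{v_\theta^{ab}(x,y)}{a(x)b(y)},\quad\text{where }x=\tau_a(z),\ y=\tau_b(z').
\]
This is a probability density on $[0,1]^2$ with uniform marginals. It is at least some $\kappa_*\in(0,1)$ for all labels and all $\theta\in[0,\Theta]$. Define
\[
\K_\theta(\xi,\zeta)=\prod_{i=1}^n\kappa_\theta^{a_ib_i}(\xi_i,\zeta_i),\qquad \iota_\theta=\frac1n\sum_{i=1}^nI(v_\theta^{a_ib_i}).
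\]
Then $\K_\theta$ is the density of a probability measure $P_\theta$ under which $\xi$ and $\zeta$ are each uniform. Given the joint past, $(\hat X_i,\hat Y_i)\sim v_\theta^{a_ib_i}$. The finitely many functions $v_\theta^{ab}$ and $I(v_\theta^{ab})$ extend holomorphically to a complex neighborhood of $[0,\Theta]$, and this extends $\K_\theta$ and $\iota_\theta$.

\emph{Step 3: A bound that is uniform in $n$.}
We use the following classical interpolation fact twice.

\begin{lemma}\label{circles}
Let $\Omega$ be a complex neighborhood of $[0,\Theta]$, and let $0<\lambda<1\le C$. There are a smaller neighborhood $\Omega'$ and $\lambda'<1$ with the following property. If $k\ge0$ and $F$ is holomorphic, with $|F|\le C^k$ on $\Omega$ and $|F|\le\lambda^k$ on $[0,\Theta]$, then $|F|\le(\lambda')^k$ on $\Omega'$.
\end{lemma}

\begin{proof}
For $r>1$ close to $1$, the map $z\mapsto\Theta(2+z+z^{-1})/4$ takes the annulus $1\le|z|\le r$ onto a filled ellipse in $\Omega$. It takes the inner circle onto $[0,\Theta]$. Hadamard's three-circles theorem gives $|F|\le(\lambda^{1-\delta}C^\delta)^k$ on the image of $1\le|z|\le r^\delta$. Take $\delta>0$ small.
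\end{proof}

\begin{lemma}\label{operator}
There are a complex neighborhood $\Omega$ of $[0,\Theta]$ and a constant $C$ such that, for all $\theta\in\Omega$ and all square integrable $f,g$,
\[
\Bigl|\iint f(\xi)g(\zeta)\K_\theta(\xi,\zeta)\,d\xi\,d\zeta\Bigr|\le C\|f\|_2\|g\|_2.
\]
They depend only on $m$ and the kernels $\kappa_\theta^{ab}$, and not on $n$ or the label functions.
\end{lemma}

\begin{proof}
We use induction on the number of blocks, the case of no blocks being trivial. The maps $\tau_a,\tau_b$ generate a finite partition of $[0,1]$. Let $(e_l)$ be a real orthonormal basis for the mean-zero functions that are constant on its cells. Then
\[
\kappa_\theta^{ab}(z,z')=1+\sum_{l,l'}c_\theta^{ab}(l,l')e_l(z)e_{l'}(z').
\]
For $\theta\in[0,\Theta]$, the matrix $c_\theta^{ab}$ has operator norm at most $1-\kappa_*$. Indeed, subtracting $\kappa_*$ from the kernel does not change its action on mean-zero functions, and leaves a nonnegative kernel with constant marginals $1-\kappa_*$.

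Write $\xi=(\xi',\xi'')$, where $\xi''$ is the last block, and similarly $\zeta=(\zeta',\zeta'')$. Let $\K'_\theta(\xi',\zeta')$ be the product over the earlier blocks. For a subset $S$ of the last block and a multi-index $l=(l_i)_{i\in S}$, put
\[
f_{S,l}(\xi')=\int f(\xi',\xi'')\prod_{i\in S}e_{l_i}(\xi_i)\,d\xi'',
\]
and define $g_{S,l'}$ likewise. Bessel's inequality gives $\sum_{S,l}\|f_{S,l}\|_2^2\le\|f\|_2^2$. The labels in the last block depend only on $\xi'$ and $\zeta'$. So the integral in the lemma equals $\sum_{k\ge0}F_k(\theta)$, where
\[
F_k(\theta)=\iint\K'_\theta\sum_{|S|=k}\sum_{l,l'}f_{S,l}(\xi')\,g_{S,l'}(\zeta')\prod_{i\in S}c_\theta^{a_ib_i}(l_i,l_i')\,d\xi'\,d\zeta'.
\]

Let $\theta\in[0,\Theta]$. A tensor product of $k$ of the matrices has norm at most $(1-\kappa_*)^k$, and $\K'_\theta$ is a probability density with uniform marginals. The Cauchy--Schwarz inequality gives
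\[
|F_k(\theta)|\le(1-\kappa_*)^k\|f\|_2\|g\|_2.
\]

Now let $\theta$ be complex. Split the integrand according to the value of the list $(a_i,b_i,l_i,l'_i)_{i\in S}$, written in increasing order of $i$. There are $e^{O(k)}$ possible lists. For a fixed list, the product of matrix entries is a constant of modulus $e^{O(k)}$. The remaining sum has the form $\sum_{|S|=k}\tilde f_S(\xi')\tilde g_S(\zeta')$. Here $\tilde f_S$ is a coefficient $f_{S,l}$ times the indicator that $(a_i)_{i\in S}$ matches the list, and similarly for $\tilde g_S$. The induction hypothesis bounds the integral of this sum against $\K'_\theta$ by
\[
C'\sum_S\|\tilde f_S\|_2\|\tilde g_S\|_2\le C'\|f\|_2\|g\|_2.
\]
Thus $|F_k|\le C'e^{O(k)}\|f\|_2\|g\|_2$ on a fixed complex neighborhood. By Lemma~\ref{circles}, the $F_k$ decay geometrically on a smaller fixed neighborhood. Summing over $k$ completes the induction.
\end{proof}

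\emph{Step 4: Choice of the multiplier.}
We claim that for some $\theta\in(0,\Theta]$ the event
\[
\mathcal E_n=\{(\xi,\zeta)\in A_n\times B_n:\ s-\epsilon\theta\le\iota_\theta\le s+2\epsilon\}
\]
satisfies $\limsup_nP_\theta(\mathcal E_n)>0$.

Put $\Phi_\theta=\iota_\theta-s-\epsilon$. The inequality $|\Phi_\theta|<\epsilon$ implies $s<\iota_\theta<s+2\epsilon$, which is impossible at $\theta=0$. So the claim holds unless
\begin{equation}\label{gap}
P_\theta\bigl((A_n\times B_n)\cap\{|\Phi_\theta|<\epsilon\}\bigr)\to0\quad\text{for every }\theta\in[0,\Theta].
\end{equation}
Assume \eqref{gap}. We can write
\[
\Phi_\theta=\frac1n\sum_i\sum_{a,b}\bigl(I(v_\theta^{ab})-s-\epsilon\bigr)1\{a_i=a\}\,1\{b_i=b\}.
\]
This is a linear combination of products of an indicator of $\xi$ and an indicator of $\zeta$. After shrinking $\Omega$, the moduli of its coefficients sum to at most a constant $C_1$ on $\Omega$. By Lemma~\ref{operator}, the holomorphic functions
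\[
h_{n,j}(\theta)=\iint_{A_n\times B_n}\Phi_\theta^j\,\K_\theta\,d\xi\,d\zeta,\qquad j\ge0,
\]
satisfy $|h_{n,j}|\le CC_1^j$ on $\Omega$. By Montel's theorem and a diagonal argument, along a subsequence each $h_{n,j}$ converges locally uniformly to some $h_j$.

For $k\ge1$, consider the entire function
\[
\chi_k(z)=\frac12-\frac1{\sqrt\pi}\int_0^{\sqrt k\,z}e^{-w^2}dw=\sum_j\chi_{kj}z^j.
\]
It satisfies $\sum_j|\chi_{kj}|C_1^j\le\frac12+\sqrt k\,C_1e^{kC_1^2}=e^{O(k)}$. On the real line it takes values in $[0,1]$, and it differs from $1\{z<0\}$ by at most $e^{-k\epsilon^2}$ when $|z|\ge\epsilon$. Hence $H_k=\sum_j\chi_{kj}h_j$ is holomorphic with $|H_k|\le e^{O(k)}$ on $\Omega$. By \eqref{gap}, for $\theta\in[0,\Theta]$,
\[
\limsup_n\bigl|P_\theta\bigl((A_n\times B_n)\cap\{\Phi_\theta<0\}\bigr)-H_k(\theta)\bigr|\le e^{-k\epsilon^2}.
\]
So these probabilities converge to $H(\theta)=\lim_kH_k(\theta)$, and $|H_{k+1}-H_k|\le2e^{-k\epsilon^2}$ on $[0,\Theta]$. Lemma~\ref{circles} shows that $\sum_k(H_{k+1}-H_k)$ converges uniformly on a complex neighborhood. Therefore $H$ is real analytic on $[0,\Theta]$.

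Since $\K_0=1$ and $\Phi_0<0$, Step 1 gives $H(0)>0$. Thus $H$ cannot vanish on all of $[\Theta/2,\Theta]$. Choose $\theta$ in this interval with $H(\theta)>0$. Then $s-\epsilon\theta<0\le\iota_\theta$, and $\Phi_\theta<0$ implies $\iota_\theta<s+2\epsilon$. This proves the claim.

\emph{Step 5: Change of measure.}
Fix this $\theta$. By the law of large numbers for bounded martingale differences, with $P_\theta$-probability tending to one,
\[
\frac1n\log\K_\theta\le\iota_\theta+\epsilon,\qquad \frac1n\sum_i\cE_{v_\theta^{a_ib_i}}\rho\le\rho_n(\hat X^n,\hat Y^n)+\epsilon.
\]
Let $\mathcal E'_n$ be the part of $\mathcal E_n$ where both inequalities hold. There $\K_\theta\le e^{n(s+3\epsilon)}$. So for infinitely many $n$, the Lebesgue measure of $\mathcal E'_n$ is at least a positive constant times $e^{-n(s+3\epsilon)}$, which exceeds $e^{-ns'}$. Under Lebesgue measure, $(X^n,Y^n)\sim\alpha_n\times\beta_n$. Hence some point of $\mathcal E'_n$ has $\rho_n(X^n,Y^n)\le D$.

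At that point, let $U$ be uniform on $\{1,\dots,n\}$, with $Q_{X|U=i}=a_i$ and $Q_{Y|U=i}=b_i$. The required marginal and divergence bounds follow from \eqref{good} and its analogue for $B_n$. Finally, Lemma~\ref{basic}(a) gives
\[
\Delta_s(Q)\le\frac1n\sum_i\cE_{v_\theta^{a_ib_i}}\rho+\frac{s-\iota_\theta}\theta\le\rho_n(\hat X^n,\hat Y^n)+2\epsilon\le D+2(1+\bar\rho)\epsilon.
\]
This proves the proposition.\hfill$\square$

\subsection{General Alphabets}\label{general}

Fix $L>0$. There is a function $\rho'\ge0$, constant on the cells of a product of two finite partitions, with
\[
\int e^{L|\rho-\rho'|}\,d(\mu\times\psi)\le e.
\]
To find it, take conditional expectations of $\rho$ along a generating sequence of product partitions. They converge to $\rho$ almost surely. By \eqref{moment} and Jensen's inequality, the exponentials are bounded in $L^2$, so the integral tends to one. Put $\epsilon=(R+2E+5)/L$, and let primes denote quantities defined with $\rho'$.

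\emph{The codes.}
In any code, $P_{X^n|W=w}\le\mu^n/(NP(w))$. For $\delta>0$, the values $w$ with $P(w)<\delta/(MN)$ have total probability at most $\delta$. The others contribute at most $(M/\delta)\,\mu^n\times\psi^n$ to the law of $(X^n,Y^n)$. Taking $\delta=e^{-n(E+2)}$ and using Markov's inequality,
\[
\Pr\{|\rho_n-\rho'_n|>\epsilon\}\le\delta+(M/\delta)e^{n-nL\epsilon}\le3e^{-n(E+2)}.
\]
Hence, for $0<\eta<\min\{1,E\}$ and large $n$,
\begin{equation}\label{sandwich}
D'_n(R,R_c,E-\eta)-\epsilon\le D_n(R,R_c,E)\le D'_n(R,R_c,E+\eta)+\epsilon.
\end{equation}
Moreover, $D'_n$ equals the corresponding quantity for the finite alphabets of cells. Each terminal can pass between letters and cells locally, by quantizing or by sampling within a cell.

\emph{The formula.}
Every $V$ occurring in \eqref{Dstar} satisfies
\[
\KL(V_{XY}\|\mu\times\psi)\le\KL(V_X\|\mu)+I(X;U)+\KL(V_Y\|\psi)+I(X;Y|U)\le R+2E.
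\]
The Donsker--Varadhan inequality gives $\cE_V|\rho-\rho'|\le\epsilon$. Therefore $|D^*-D^{*\prime}|\le\epsilon$.

It remains to check that $D^{*\prime}$ equals its finite-alphabet counterpart. Let bars denote quantization. Data processing gives $\ell(\bar Q)\le\ell(Q)$. Also $\Delta'_s(Q)=\Delta'_s(\bar Q)$. Indeed, quantizing a coupling does not increase $I(X;Y|U)$. Conversely, a coupling of cells lifts with the same conditional information, by independently sampling $X$ given $(U,\bar X)$ and $Y$ given $(U,\bar Y)$.

Given $\bar\nu$, lift it to $\nu$ using $\mu$ or $\psi$ within cells. Then $t(\nu)=t(\bar\nu)$, and $\Q(\nu)$ projects into $\Q(\bar\nu)$. So $D^{*\prime}$ is at least its finite counterpart. In the other direction, take any $\nu$ and any $\bar Q\in\Q(\bar\nu)$. Lift $\bar Q$ using $\nu$ within cells on its own alphabet, and $\mu$ or $\psi$ on the other. This preserves both mutual informations and gives an element of $\Q(\nu)$. Since $E-t(\nu)\le E-t(\bar\nu)$, the reverse inequality follows.

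Now apply the finite-alphabet theorem in \eqref{sandwich}, and let $\eta\to0$ and then $L\to\infty$. The approximation of $D^*$ is uniform on bounded sets of $E$, so continuity and monotonicity also carry over. This completes the proof of Theorem~\ref{thm1}.

\section{Conclusion}

The expected distortion formula for output constrained coding is the zero-exponent endpoint of a single-letter tradeoff among coding rate, common randomness, distortion, and reliability. We have determined this tradeoff under \eqref{moment} and in the quadratic Gaussian case. For other distortion measures violating \eqref{moment}, the formula can fail, and we have no general replacement. The converse uses compactness and gives no explicit rate of convergence.

\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{basic}}

(a) With $V_{UX}$ and $V_{UY}$ fixed, $I_V(X;Y|U)$ is convex in $V$. So $\Delta_s$ is concave and nondecreasing in $s$. Pinsker's inequality gives $\Delta_\delta\le\Delta_0+\bar\rho\sqrt\delta$, and concavity then gives $\Delta_{s+\delta}\le\Delta_s+\bar\rho\sqrt\delta$. Optimizing separately for each value of $U$ shows that $\sup_s\{\theta\Delta_s-s\}=\cE\,T_\theta(Q_{X|U},Q_{Y|U})$. The formula follows by concave duality.

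(b) Call a channel that takes $p$ to $p'$ and changes its input with probability $\|p-p'\|$ a \emph{correction}. Applying a correction to one coordinate of a coupling cannot increase its mutual information. Hence $T_\theta/\theta$, which lies in $[0,\bar\rho]$, is $\bar\rho$-Lipschitz in each argument. Now use (a), the bound on $\Delta_{s+\delta}$, and
\[
\sum_uQ_U(u)\|Q_{X|u}-Q'_{X|u}\|\le2\|Q_{UX}-Q'_{UX}\|,
\]
together with its analogue for $Y$.

(c) Fix $\theta$. As in \cite{SLY}, apply the support lemma \cite{CK} on the product of the two simplices. With $|\sX|+|\sY|+1$ values of $U$ we can preserve $Q_X$, $Q_Y$, $H(X|U)$, $H(Y|U)$, and $\cE\,T_\theta$. This preserves $\ell$, and (a) gives the result.

(d) By the argument in (c), we may assume that $\sU$ is finite. Suppose $\nu$ is on $\sX$; the other case is the same. Put $t=t(\nu)$, $\gamma=\epsilon/(t+\epsilon)$, and $\omega=(1-\gamma)Q_Y+\gamma\psi$. Convexity and Pinsker's inequality give $\KL(\omega\|\psi)\le t$ and $\|\omega-Q_Y\|\le\sqrt\epsilon$.

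Apply corrections to $X$ and $Y$ so that their laws become $\nu$ and $\omega$. Neither mutual information increases, and both marginal divergences are now at most $t$. By uniform continuity of the divergences, $\ell\le t+\epsilon'$, where $\epsilon'\to0$ uniformly as $\epsilon\to0$. Next, erase $U$ independently with probability $\epsilon'/R_0$. Any mutual information exceeding $R$ decreases by at least $\epsilon'$, so the result lies in $\Q(\nu)$. By (b), these changes alter $\Delta_s$ by $o(1)$.

(e) The function $\ell$ is $1$-Lipschitz in $R$. So (b) and (d) show that $d$ is uniformly continuous in $(\nu,s,R)$ for $R\ge R_0$. We have
\[
D^*(R,R_c,E)=\sup\{d(\nu,s):t(\nu)+s\le E\},
\]
which is nondecreasing in $E$. If $t(\nu)+s\le E+\epsilon$, move $\nu$ toward $\mu$ or $\psi$, and $s$ toward zero, by the fraction $\epsilon/(E+\epsilon)$. The new pair is feasible for $E$, and the two moves have sizes at most $\sqrt\epsilon$ and $\epsilon$. This proves continuity. Finally, $D^*$ is constant for $E\ge\max_\nu t(\nu)+\log|\sX|$.

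\subsection*{B. Proofs of Theorems~\ref{thm2} and~\ref{thm3}}

\emph{A common construction.}
We trim a random code and send the leftover mass with one extra message. This is a version of the splitting method used in \cite{YT20,YuS}.

Given $V_{UXY}$ with $\ell(V)<\infty$, draw independent codewords $u(j,k)\sim V_U^n$ for $j\le M-1$ and $k\le N$. Under $\Gamma^0$, let $(J,K)$ be uniform, and generate $X^n$ and $Y^n$ independently from $u(J,K)$ through $V_{X|U}^n$ and $V_{Y|U}^n$. Put
\[
f_k=\frac{d\Gamma^0_{X^n|K=k}}{d\mu^n},\qquad f=\frac{d\Gamma^0_{Y^n}}{d\psi^n}.
\]
For $0<c<1$, let $\Gamma$ be the restriction of $c\Gamma^0$ to $\{cf_K(X^n)\le1,\ cf(Y^n)\le1\}$. It is still a product measure for each $(j,k)$. The residual measures
\[
\alpha_k=\mu^n/N-\Gamma\{K=k,X^n\in\cdot\},\qquad \beta=\psi^n-\Gamma_{Y^n}
\]
are nonnegative. The measures $\sum_k\alpha_k$ and $\beta$ have the same mass $\sigma\ge1-c$. Assigning $\alpha_k\times\beta/\sigma$ to the pair $(M,k)$ completes $\Gamma$ to a code.

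\emph{Achievability in Theorem~\ref{thm2}.}
The function $E_{\rm sc}$ is convex by time sharing. It is finite on the stated range, as seen by conditioning $\mu\times\psi$ on $\{\rho\le D\}$ with $U$ constant. So it is continuous there.

Take $V$ with $\cE_V\rho<D$ and finite objective. Let $t>\ell(V)$, $c=e^{-nt}$, and $\eta>0$. Define $\tilde\Gamma$ like $\Gamma^0$, but using the joint channel $V_{XY|U}^n$. Averaged over codebooks, $(u(J,K),X^n,Y^n)\sim V^n$ under $\tilde\Gamma$.

By the law of large numbers, the selected codeword contributes
\[
\exp\{n(\KL(V_X\|\mu)+I(X;U)-R)+o(n)\}
\]
to $f_K(X^n)$, in probability. Given $X^n$, the other codewords have total mean contribution at most $(dV_X^n/d\mu^n)(X^n)$, which is $\exp\{n\KL(V_X\|\mu)+o(n)\}$ in probability. So $cf_K(X^n)\le1$ with probability tending to one. The same argument gives $cf(Y^n)\le1$.

With probability tending to one we also have $\rho_n\le D$ and $d\tilde\Gamma/d\Gamma^0\le e^{n(I(X;Y|U)+\eta)}$. Hence some codebook satisfies
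\[
\Gamma\{\rho_n\le D\}\ge\tfrac12e^{-n(t+I(X;Y|U)+\eta)}.
\]
Letting $t\downarrow\ell(V)$ and $\eta\downarrow0$ and optimizing over $V$ proves achievability.

\emph{Converse in Theorem~\ref{thm2}.}
We use a change of measure as in \cite{TW}. Let $V$ be the law $P$ of a code conditioned on $\{\rho_n\le D\}$. Put
\[
G=-\log P\{\rho_n\le D\}=\KL(V\|P),\qquad \mathcal I=I_V(X^n;Y^n|W).
\]
Since $X^n-W-Y^n$ under $P$, the chain rule gives $G\ge\mathcal I+\KL(V_{WX^n}\|P_{WX^n})$. Moreover, $P_{X^n}=\mu^n$ and $P_{WX^n}\le M\,\mathrm{Unif}_W\times\mu^n$. It follows that
\begin{align*}
G&\ge\mathcal I+\KL(V_{X^n}\|\mu^n),\\
G+\log M&\ge\mathcal I+\cE\,\KL(V_{X^n|W}\|\mu^n)=\cE\,\KL(V_{X^n|W,Y^n}\|\mu^n).
\end{align*}

Let $T$ be an independent uniform time index, and put $U=(T,W,X^{T-1},Y^{T-1})$, $X=X_T$, and $Y=Y_T$. The chain rule and convexity give
\begin{gather*}
\mathcal I\ge nI(X;Y|U),\qquad \KL(V_{X^n}\|\mu^n)\ge n\KL(V_X\|\mu),\\
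\cE\,\KL(V_{X^n|W,Y^n}\|\mu^n)\ge n\,\cE\,\KL(V_{X|U,Y}\|\mu)=n\bigl[\KL(V_X\|\mu)+I(X;U)+I(X;Y|U)\bigr].
\end{gather*}
The same inequalities hold with $X$ and $Y$ exchanged, $\psi$ in place of $\mu$, and $MN$ in place of $M$. Since $\cE_V\rho(X,Y)\le D$, we obtain $G\ge nE_{\rm sc}(D)-\log4$.

\emph{Proof of Theorem~\ref{thm3}.}
The function $D_0$ is finite and convex in $R$, hence continuous for $R>0$. The converse is that of \cite{SLY}, which uses no assumption on $\rho$. With $U=(T,J,K)$, we have $X_T-U-Y_T$ and
\[
nI(X_T;U)\le I(X^n;J|K)\le\log M,\qquad nI(Y_T;U)\le I(Y^n;W)\le\log MN.
\]

For achievability, fix $\eta\in(0,1)$. Take $V$ satisfying the constraints in \eqref{D0} with strict rate inequalities and $\cE_V\rho\le D_0+\eta$. Use the construction above with $c=1-\eta$.

The soft covering lemma \cite[Lemma IV.1]{Cuf} states that a random codebook with rate above the mutual information approximates the product output law in expected total variation. With Markov's inequality, it gives codebooks for which
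\[
\cE_{\Gamma^0}\rho_n\le D_0+2\eta,\qquad \frac1N\sum_k\|\Gamma^0_{X^n|K=k}-\mu^n\|\to0,\qquad \|\Gamma^0_{Y^n}-\psi^n\|\to0.
\]
The trimming then removes mass $o(1)$. So $\alpha=\sum_k\alpha_k$ is within $o(1)$ of $\eta\mu^n$, and $\beta$ is within $o(1)$ of $\eta\psi^n$.

Each one-letter marginal of $\alpha\times\beta$ is therefore within $o(1)$ of $\eta^2\mu\times\psi$, uniformly in the coordinate. It is also dominated by $\mu\times\psi$. Since $\rho$ is integrable and $\sigma\ge\eta$, the extra message adds at most $\eta\int\rho\,d(\mu\times\psi)+o(1)$ to the distortion. Let $\eta\to0$.

\subsection*{C. Proof of Proposition~\ref{binary}}

Let $P_\theta^{\rm bin}\propto e^{\theta\rho}$ on $\{0,1\}^2$. Up to an additive constant,
\[
\min_{v\in\Pi(p,q)}\KL(v\|P_\theta^{\rm bin})=\KL(p\|\mu)+\KL(q\|\psi)-T_\theta(p,q).
\]
Yu \cite[Theorem 2 and Lemma 1]{YuC} shows that the maximum of the left side, given the two marginal divergences, is concave with slopes at least one in each divergence. In our notation, the least value of $T_\theta(p,q)$ for given entropies of $p$ and $q$ is a convex nondecreasing function of these entropies. It is attained when $p$ and $q$ are biased toward the same letter.

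Every $Q\in\Q(\mu)$ has $H(X|U)\ge h(a)$ and $H(Y|U)\ge h(b)$. By Jensen's inequality,
\[
\cE\,T_\theta(Q_{X|U},Q_{Y|U})\ge T_\theta(\mathrm{Bernoulli}(a),\mathrm{Bernoulli}(b)).
\]
Lemma~\ref{basic}(a) now gives the lower bound.

For the upper bound, use the construction of Section~\ref{ach} with a single component of mass one. Draw $MN$ codewords uniformly from $\{0,1\}^n$. Let $A_{jk}$ and $B_{jk}$ be Hamming spheres around them, with relative radii slightly greater than $a$ and $b$. All counts have exponentially large means, so the marginals are within a constant factor of uniform, and Lemma~\ref{repair} applies. The two noise vectors are independent and have joint type $v$ with probability at most $n^{O(1)}e^{-nI(v)}$. Theorem~\ref{thm1} and Lemma~\ref{basic}(b) give the upper bound.

\subsection*{D. Proof of Proposition~\ref{gauss}}

The claimed limit is continuous in $(R,E)$, because $\Lambda$ is continuous and the compact constraint intervals vary continuously. Fix $E'>E$.

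Write $X^n$ as $\sigma_X\sqrt n$ times a radius times an independent uniform direction, and do the same for $Y^n$. Divide the interval of radii $\{\phi\le E'\}$ into $n$ equal parts, called \emph{shells}. A shell containing $x$ has probability $e^{-n\phi(x)+O(\log n)}$. The remaining radii have probability at most $2e^{-nE'}$. A \emph{$u$-cap}, meaning a spherical cap of angular radius $\arcsin\sqrt u$, has measure $u^{n/2}e^{O(\log n)}$. These estimates are uniform on compact parameter sets.

Take independent directions uniform on a $u$-cap and a $v$-cap with the same center. Their inner product is $\cos\alpha\cos\beta+Z\sin\alpha\sin\beta$. The polar angles $\alpha,\beta$ are at most the cap radii and converge to them in probability. The variable $Z$ is independent of them and satisfies $\Pr\{Z<-\sqrt{1-e^{-2s}}\}=e^{-ns+o(n)}$. Hence
\begin{equation}\label{caps}
\Pr\{\text{inner product}<c(u,v,s)\}\le e^{-ns+o(n)},\qquad \Pr\{\text{inner product}<c(u,v,s)+\eta\}\ge e^{-ns-o(n)}
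\end{equation}
for every $\eta>0$.

\emph{Converse.}
Fix a source radius $x$ with $t=\phi(x)<E$. The argument giving \eqref{cell} applies with shells in place of type classes. Along a subsequence, the selected output shells converge to a radius $y$ with $\phi(y)\le t$. By \eqref{cell}, the two directions are independent and have densities at most $u^{-n/2}e^{o(n)}$ and $v^{-n/2}e^{o(n)}$. Their conditional excess distortion probability is at most $e^{-n(E-t)+o(n)}$.

Under such density bounds, the probability that the inner product falls below a threshold is minimized by uniform laws on concentric caps. Indeed, this probability is linear in each density, so we may restrict to normalized indicators of sets. The Baernstein--Taylor inequality \cite{BT} states that, among sets of given measures, concentric caps maximize the integral of any bounded nondecreasing function of the inner product.

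The second bound in \eqref{caps}, with $s\uparrow E-t$ and $\eta\downarrow0$, now gives $D\ge\Lambda(x,y)$ for any distortion level $D$ met along the subsequence. The same argument applies starting from an output radius. Continuity covers $t=E$.

\emph{Achievability.}
Use $R'<R''<R$ and $M'$ as in Section~\ref{ach}, and compute $\Lambda,u,v$ at $(R',E')$. For each shell on either alphabet, choose a radius in it and a minimizing radius on the other alphabet. Call the resulting pair $(x,y)$.

Form a component of mass $e^{-nt}$ with independent uniform directions as codewords. Given a codeword, draw the source from $\mu^n$ conditioned on the shell of $x$ and the $u$-cap around the codeword. Independently draw the output from $\psi^n$ conditioned on the shell of $y$ and the $v$-cap.

Caps have VC dimension at most $n+1$, and the codebook has size $e^{O(n)}$. The relative deviation inequality \cite[Theorem 5.1]{BBL} therefore gives a codebook for which every covering count lies between half its mean minus $n^3$ and twice its mean plus $n^3$. This holds for all directions, for each $k$ on the source side, and for the full codebook on the output side. As in Section~\ref{ach}, the marginal densities of the component relative to $\mu^n$ and $\psi^n$ are at most $n^{O(1)}$. On the shell being covered, the density is at least $n^{-O(1)}$.

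Add two further components, with $K$ uniform and independent. They are the restrictions of $\mu^n\times\psi^n$ to source radii outside the shells and to output radii outside the shells. The normalized sum has marginals within a factor $n^{O(1)}$ of the targets. By \eqref{caps}, its distortion exceeds the claimed expression at $(R',E')$, plus $o(1)$, with probability at most $e^{-nE'+o(n)}$.

Finally, the Gaussian isoperimetric inequality \cite{Bor} states that half-spaces have the smallest neighborhoods among sets of given measure. It implies that enlarging a set by one standard deviation at least doubles its odds. The proof of Lemma~\ref{repair} thus corrects both marginals while moving each sequence by Euclidean distance $O(\log n)$ almost surely. This changes $\sqrt{\rho_n}$ by $o(1)$. Letting $R'\uparrow R$ and $E'\downarrow E$ completes the proof.

\end{document}
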